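\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ta}{\tilde a}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Time-averaging for CGL equations: a short proof]
{A short proof of the time-averaging theorem for weakly nonlinear
CGL equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u^\epsilon$ solve the complex Ginzburg--Landau (CGL) equation
\[
u_t+i(-\Delta+V(x))u=\epsilon\mu\Delta u+\epsilon\cP(\nabla u,u)
\]
on a torus. Huang, Kuksin and Maiocchi proved that, on time intervals of
order $\epsilon^{-1}$, the actions of $u^\epsilon$ follow those of a solution
of a resonant effective equation, whatever the spectrum of $-\Delta+V$.
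We give a short proof of their theorem. The Stone--Weierstrass theorem reduces
the averaging to one integration by parts for a monomial. A contraction
estimate then gives at once the existence of the effective solution on the
whole interval, its uniqueness, the convergence, and the uniformity in the
initial data. No partition of time and no extraction of subsequences is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\it Equations.\/}
On a rectangular torus $T^d$ we study the equation
\begin{equation}\label{cgl}
\dot u+\epsilon^{-1}i(-\Delta+V(x))u=\mu\Delta u+\cP(\nabla u,u),
\qquad 0<\epsilon\le1,
\end{equation}
where the dot is the derivative in the slow time $\tau=\epsilon t$.
Here $\mu\ge0$, the potential $V\in C^n(T^d)$ is real, $n$ is large, and
$\cP:\C^{d+1}\to\C$ is smooth. When $\mu=0$, the function $\cP$ depends on $u$
only. We write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s(T^d)$ and
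adopt the hypothesis of \cite{HKM}.
\medskip

\noindent{\bf Assumption A.} {\it For some $s_*\in(d/2+1,n]$ and each $M_0>0$
there are $T,C>0$, independent of $\epsilon$, with the following property.
If $\|u_0\|_{s_*}\le M_0$, then Eq.~\eqref{cgl} has a unique solution
$u^\epsilon\in C([0,T],H^{s_*})$ with $u^\epsilon(0)=u_0$, and
$\|u^\epsilon(\tau)\|_{s_*}\le C$ on $[0,T]$.}
\medskip

Take an orthonormal basis $\{\zeta_k\}$ of eigenfunctions of $-\Delta+V$,
with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. For
$u=\sum v_k\zeta_k$ put $\Psi u=v=(v_1,v_2,\dots)$, and set
\[
|v|_s^2=\sum_k(|\lambda_k|^s+1)|v_k|^2,\qquad h^s=\{v:|v|_s<\infty\}.
\]
For $0\le s\le n$ the map $\Psi:H^s\to h^s$ is an isomorphism. The actions
$I_k(v)=\frac12|v_k|^2$ are measured in the norm
$|I|^\sim_s=2\sum_k(|\lambda_k|^s+1)|I_k|$.
With $A=\operatorname{diag}(\lambda_k)$, the curve $v^\epsilon=\Psi u^\epsilon$
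satisfies, component by component,
\[
\dot v+\epsilon^{-1}iAv=-\mu Av+P(v),\qquad
P(v)=\Psi\big(\mu Vu+\cP(\nabla u,u)\big),\quad u=\Psi^{-1}v.
\]

\noindent{\it Effective equations.\/}
The operators $\Phi_t=e^{itA}$ form a strongly continuous group of isometries
of each $h^s$. For a vector field $Q$ we write
\[
Q^t(v)=\Phi_tQ(\Phi_{-t}v),\qquad
\av Q_L(v)=\frac1L\int_0^LQ^t(v)\,dt .
\]
The interaction representation
$a^\epsilon(\tau)=\Phi_{\tau/\epsilon}v^\epsilon(\tau)$ has the same actions as
$v^\epsilon(\tau)$, and solves
\begin{equation}\label{eq-a}
\dot a=-\mu Aa+P^{\tau/\epsilon}(a),\qquad a(0)=v_0:=\Psi u_0 .
\end{equation}
Replacing the oscillating field by its mean, we get the effective equation
\begin{equation}\label{eff}
\dot{\ta}=-\mu A\ta+R(\ta),\qquad \ta(0)=v_0,\qquad
R(v)=\lim_{L\to\infty}\av P_L(v).
\end{equation}
A solution of \eqref{eff} is a bounded curve $[0,T]\to h^{s_*}$ whose
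components are $C^1$-smooth and satisfy the corresponding scalar equations.
\medskip

\noindent{\it Results.\/}
We give a new proof of the following theorem of Huang, Kuksin and Maiocchi
(Theorem~1.1 in the arXiv version of \cite{HKM}).

\begin{theorem}\label{main}
Let Assumption~A hold, fix $M_0>0$, and let $T$ be the corresponding time.
The limit defining $R(v)$ exists in $h^0$ for every $v\in h^{s_*}$.
If $\|u_0\|_{s_*}\le M_0$, then \eqref{eff} has a unique solution $\ta$ on
$[0,T]$. For every $s_1<s_*$,
\begin{equation}\label{conv}
\sup_{0\le\tau\le T}\Big(|a^\epsilon(\tau)-\ta(\tau)|_{s_1}
+\big|I(v^\epsilon(\tau))-I(\ta(\tau))\big|^\sim_{s_1}\Big)\to0
\quad\text{as }\epsilon\to0,
\end{equation}
uniformly in $u_0$ with $\|u_0\|_{s_*}\le M_0$.
\end{theorem}

For $s_1<0$ the weights $|\lambda_k|^{s_1}+1$, when defined, are bounded, so
this case follows from the case $s_1=0$. From now on all indices are
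non-negative.

The theorem is a form of the Krylov--Bogolyubov principle \cite{BM}. Its
non-resonant and completely resonant cases are due to Huang \cite{H1,H2}. The
proof in \cite{HKM} constructs $R$ by means of Fej\'er polynomials and
composition estimates in Sobolev spaces. It then bounds the oscillatory
integral by cutting $[0,T]$ into pieces of length $\sqrt\epsilon$, solves the
effective equation up to a stopping time, and uses the Arzel\`a--Ascoli theorem
twice, once for the convergence and once for its uniformity. The closest later
work is that of Jian, Kuksin and Wu \cite{JKW}, who present this method in
finite dimension. They obtain the mean from the Stone--Weierstrass theorem, and
keep the partition and the subsequences. There are also abstract averaging
theorems for semilinear equations, see \cite{Hen,Cw,CL}; in \cite{Cw,CL} the
existence of the mean is a hypothesis.

Our proof is shorter for three reasons. First, we apply the polynomial
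approximation of \cite{JKW} to the oscillatory integral as well as to the mean.
One computation with a monomial then settles both, and the partition disappears.
Second, we show directly that the curves $a^\epsilon$ form a Cauchy family, with
a bound independent of $u_0$. This replaces the local existence theory, the
stopping time and both subsequence arguments. Third, we estimate the
nonlinearity only in $L^2$, where a pointwise Lipschitz bound is enough.

The individual tools are classical. Averaging by approximation with finitely
many frequencies is familiar from singular limits; see Schochet \cite{Sch} and,
for almost periodic averaging of Schr\"odinger equations, Ben Abdallah,
Castella and M\'ehats \cite{BCM}. The parabolic estimate \eqref{duh} is
standard \cite{Hen}. The weighted norm in Section~\ref{s-ef} is Bielecki's
\cite{Bie}, and the lower bound in Lemma~\ref{stab} is a form of the
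contraction inequality that Palais \cite{Pal} used to prove Banach's theorem.
\medskip

\noindent{\it Generalizations.\/}
The proof covers $\mu>0$ and $\mu=0$ together, and it works unchanged if $\cP$
is only locally Lipschitz. For smooth $\cP$, a supplement to the theorem
(Proposition~\ref{top}) shows that $\ta$ is continuous in $h^{s_*}$, and that
for $\mu>0$ one may also take $s_1=s_*$. The stochastic results of \cite{HKM}
are not treated here.

\section{Resonant averaging on a ball}\label{s-av}

Fix $M,T>0$ and put
\[
K=\{v:|v|_{s_*}\le M\},\qquad
\sigma=1\ \text{ if }\mu>0,\qquad \sigma=0\ \text{ if }\mu=0 .
\]
The ball $K$ is invariant under the rotations $\Phi_t$. As
$\lambda_k\to\infty$, it is compact in $h^s$ for every $s<s_*$, in particular
in $h^\sigma$. Hence all these spaces induce on $K$ the topology of
componentwise convergence, which we use below. We give $C(K,h^0)$ the norm
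$|Q|_K=\max_{v\in K}|Q(v)|_0$. Note that $|Q^t|_K=|Q|_K$.

For $f\in C([0,T],h^0)$ define
$Df(\tau)=\int_0^\tau e^{-\mu A(\tau-l)}f(l)\,dl$. Then
\begin{equation}\label{duh}
|Df(\tau)|_\sigma\le C_1\int_0^\tau(\tau-l)^{-1/2}|f(l)|_0\,dl,
\qquad 0\le\tau\le T,
\end{equation}
because $(|\lambda|^\sigma+1)e^{-2\mu\lambda t}\le C/t$ for
$\lambda\ge\lambda_1$ and $0<t\le T$.

Finally, fix positive numbers $c_1,c_2,\dots$, and let $\cS$ be the set of
curves $a:[0,T]\to K$ with $C^1$-smooth components such that $|\dot a_k|\le c_k$
for all $k$.

\begin{lemma}\label{aver}
Let $Q\in C(K,h^0)$. Then

(i) as $L\to\infty$, the fields $\av Q_L$ converge in $C(K,h^0)$ to a limit
$\av Q$;

(ii) as $\epsilon\to0$,
\[
\delta_\epsilon(Q):=\sup_{a\in\cS}\ \sup_{0\le\tau\le T}
\Big|\int_0^\tau e^{-\mu A(\tau-l)}
\big(Q^{l/\epsilon}-\av Q\big)(a(l))\,dl\Big|_\sigma\to0 .
\]
\end{lemma}

\begin{proof}
First let $Q(v)=m(v)e_k$, where $e_k=\Psi\zeta_k$ and
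$m(v)=z\prod_jv_j^{p_j}\bar v_j^{q_j}$, $z\in\C$, is a monomial in finitely
many variables. Then
\[
Q^t=e^{i\omega t}Q,\qquad \omega=\lambda_k-\sum_j(p_j-q_j)\lambda_j .
\]
If $\omega=0$, then $\av Q=Q$ and $\delta_\epsilon(Q)=0$. If $\omega\ne0$, then
$\av Q=0$, and the integral in (ii) is $e_k$ times
\[
\int_0^\tau e^{i\omega l/\epsilon}g(l)\,dl
=\frac{\epsilon}{i\omega}\Big(\big[e^{i\omega l/\epsilon}g(l)\big]_0^\tau
-\int_0^\tau e^{i\omega l/\epsilon}g'(l)\,dl\Big),
\]
where $g(l)=e^{-\mu\lambda_k(\tau-l)}m(a(l))$. Since $|a_j|\le M$ and
$|\dot a_j|\le c_j$, the functions $g$ and $g'$ are bounded uniformly in
$a\in\cS$ and $\tau$. So $\delta_\epsilon(Q)=O(\epsilon)$. By linearity, (i) and
(ii) hold for finite sums of such fields.

These sums are dense in $C(K,h^0)$. Indeed, for any $Q\in C(K,h^0)$ the set
$Q(K)$ is compact, so $Q$ is the uniform limit of the fields
$\sum_{k\le N}Q_ke_k$. The polynomials in $v_j,\bar v_j$ form an algebra which
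contains the constants, is closed under conjugation and separates the points of
$K$. By the Stone--Weierstrass theorem they approximate each $Q_k$ uniformly
on $K$.

Now take any $Q$ and $\rho>0$, and choose a finite sum $G$ as above with
$|Q-G|_K\le\rho$. Then $|\av Q_L-\av G_L|_K\le\rho$ for all $L$. As $\rho$ is
arbitrary, the family $\av Q_L$ is Cauchy when $L\to\infty$. This proves (i)
and shows that $|\av Q-\av G|_K\le\rho$. By \eqref{duh},
\[
\delta_\epsilon(Q)\le\delta_\epsilon(G)+4C_1\sqrt T\,\rho .
\]
Letting $\epsilon\to0$ and then $\rho\to0$, we get (ii).
\end{proof}

\section{The effective equation}\label{s-ef}

Since $s_*>d/2+1$, the functions $u\in\Psi^{-1}K$ are uniformly bounded in
$C^1(T^d)$. The function $\cP$ is Lipschitz on bounded sets, so any two of them
satisfy, at each point of $T^d$,
\[
|\cP(\nabla u,u)-\cP(\nabla u',u')|\le
C\big(|u-u'|+\sigma|\nabla u-\nabla u'|\big).
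\]
Taking $L^2$-norms and using that $V$ is bounded, we find
\begin{equation}\label{lip}
|P(v)-P(v')|_0\le C_2|v-v'|_\sigma,\qquad v,v'\in K .
\end{equation}
Thus $P\in C(K,h^0)$, and $R=\av P$ exists on $K$ by Lemma~\ref{aver}(i). As
$M$ is arbitrary, $R$ is defined on all of $h^{s_*}$. The $\Phi_t$ are
isometries, so \eqref{lip} holds with the same constant for each $P^t$, and
therefore for $R$.

For bounded curves $a:[0,T]\to h^\sigma$ we use the norm
\[
\|a\|=\sup_{0\le\tau\le T}e^{-\beta\tau}|a(\tau)|_\sigma,
\qquad \beta=4\pi C_1^2C_2^2 .
\]
It makes $X=C([0,T],K)$ a complete metric space. Given $v_0\in K$, define the
defect of a curve $a\in X$ by
\[
E(a)(\tau)=a(\tau)-e^{-\mu A\tau}v_0-D\big(R(a)\big)(\tau).
\]
By variation of constants in each component, $a$ solves \eqref{eff} if and only
if $E(a)=0$.

\begin{lemma}\label{stab}
For all $a,b\in X$,
\[
\tfrac12\|a-b\|\le\|E(a)-E(b)\|\le\tfrac32\|a-b\| .
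\]
\end{lemma}

\begin{proof}
We have $E(a)-E(b)=(a-b)-D\big(R(a)-R(b)\big)$. By \eqref{duh} and by
\eqref{lip} for $R$,
\[
\big\|D\big(R(a)-R(b)\big)\big\|\le
C_1C_2\|a-b\|\int_0^\infty t^{-1/2}e^{-\beta t}\,dt=\tfrac12\|a-b\| .\qedhere
\]
\end{proof}

\section{Proof of the averaging theorem}\label{s-proof}

By Assumption~A we can choose $M$, depending on $M_0$ but not on $\epsilon$ or
$u_0$, such that the curves $v^\epsilon$ stay in $K$ on $[0,T]$. Then so do the
curves $a^\epsilon$. Eq.~\eqref{eq-a} shows that $a^\epsilon\in\cS$, if we take
$c_k=\mu|\lambda_k|M+|P|_K+1$. It also gives, by variation of constants,
\[
E(a^\epsilon)(\tau)=\int_0^\tau e^{-\mu A(\tau-l)}
\big(P^{l/\epsilon}-R\big)(a^\epsilon(l))\,dl .
\]
Hence $\|E(a^\epsilon)\|\le\delta_\epsilon:=\delta_\epsilon(P)$. The number
$\delta_\epsilon$ does not depend on $u_0$, and it tends to zero by
Lemma~\ref{aver}(ii).

The lower bound in Lemma~\ref{stab} now yields
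\[
\|a^\epsilon-a^{\epsilon'}\|\le2(\delta_\epsilon+\delta_{\epsilon'}).
\]
So, as $\epsilon\to0$, the curves $a^\epsilon$ converge to some $\ta\in X$, and
\begin{equation}\label{rate}
\|a^\epsilon-\ta\|\le2\delta_\epsilon .
\end{equation}
By the upper bound in the lemma, $E(\ta)=\lim E(a^\epsilon)=0$. That is, $\ta$
solves \eqref{eff} on the whole of $[0,T]$. Any two solutions lie in a common
ball of $h^{s_*}$, and they coincide by Lemma~\ref{stab} applied to that ball.

It remains to change the norm. The difference
$w=a^\epsilon(\tau)-\ta(\tau)$ satisfies $|w|_{s_*}\le2M$ and, by \eqref{rate},
$|w|_0\le C\delta_\epsilon$. H\"older's inequality with $\theta=s_1/s_*<1$ gives
\[
|w|_{s_1}\le C|w|_0^{1-\theta}|w|_{s_*}^\theta\le C\delta_\epsilon^{1-\theta}.
\]
Since $I(v^\epsilon)=I(a^\epsilon)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{act}
\big|I(v^\epsilon(\tau))-I(\ta(\tau))\big|^\sim_{s_1}
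\le\big(|a^\epsilon(\tau)|_{s_1}+|\ta(\tau)|_{s_1}\big)|w|_{s_1}
\le C|w|_{s_1}.
\end{equation}
The constants do not depend on $\tau$, $\epsilon$ or $u_0$. This proves
Theorem~\ref{main}.\qed
\medskip

We end with the supplement announced in the Introduction. Only here do we use
the smoothness of $\cP$, through the following classical fact
\cite[Chapter~5]{RS}: if $r>d/2$, then composition with a $C^\infty$-function
maps bounded sets of vector-valued $H^r$-functions on $T^d$ to bounded subsets
of $H^r$.

\begin{proposition}\label{top}
The solution $\ta$ belongs to $C([0,T],h^{s_*})$. If $\mu>0$, then
\eqref{conv} holds for $s_1=s_*$ as well, uniformly in $u_0$ with
$\|u_0\|_{s_*}\le M_0$.
\end{proposition}

\begin{proof}
By the quoted fact with $r=s_*-\sigma$, the set $P(K)$ lies in a closed ball
$B\subset h^{s_*-\sigma}$ centred at the origin. This ball is convex, closed in
$h^0$ and invariant under the $\Phi_t$. So it contains $P^t(K)$ and $R(K)$. If
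$\mu=0$, it follows from \eqref{eff} that $\ta$ is Lipschitz in $h^{s_*}$.

If $\mu>0$, then $|e^{-\mu At}v|_{s_*+1/2}\le Ct^{-3/4}|v|_{s_*-1}$ for
$0<t\le T$. By variation of constants, the curves
$\ta(\tau)-e^{-\mu A\tau}v_0$ and $a^\epsilon(\tau)-e^{-\mu A\tau}v_0$ are
bounded in $h^{s_*+1/2}$, uniformly in $\epsilon$ and $u_0$. Interpolation
between $h^0$ and $h^{s_*+1/2}$ shows that the first curve is continuous in
$h^{s_*}$, and hence so is $\ta$. Together with \eqref{rate}, it also shows that
the difference of the two curves tends to zero in $h^{s_*}$, uniformly in
$\tau$ and $u_0$. Finally, \eqref{act} is valid for $s_1=s_*$.
\end{proof}

\end{document}
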